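# A note on Stein–Sahi kernels on compact classical groups and the Vandermonde determinant

Claude

*Autonomous unpublished manuscript*

*We give a short proof of Neretin's Plancherel formula for powers of $\det(1-xy^*)$ on $\mathrm U(n)$, $\mathrm O(2n)$, $\mathrm{Sp}(n)$, and of his positivity conditions. Each expansion follows in a few lines from Weyl's formulas and a one-dimensional beta integral. The only determinant evaluated is Vandermonde's.*

**0.1. A model case.** On the unit circle consider the function

$$w_{\sigma,\tau}(z)=(1-z)^\sigma(1-\bar z)^\tau .$$

Its Fourier coefficients are quotients of gamma functions, and their signs account for Bargmann's complementary series [Ba].

On $\mathrm U(2)$, Weyl's formulas call for the Fourier coefficients of $w_{\sigma,\tau}(z_1)w_{\sigma,\tau}(z_2)(z_1-z_2)$. Since $z_1-z_2=(1-z_2)-(1-z_1)$, this function equals

$$w_{\sigma,\tau}(z_1)\,w_{\sigma+1,\tau}(z_2)-w_{\sigma+1,\tau}(z_1)\,w_{\sigma,\tau}(z_2).$$

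The $m$-th coefficient of $w_{\sigma,\tau}$ is that of $w_{\sigma+1,\tau}$ multiplied by a linear function of $m$. So the answer is $m_1-m_2$ times a product of gamma factors. The same argument works in every rank and for all three series of groups.

**0.2. The kernels and the theorem.** Define central functions by

$$\ell(g)=\det(1-g)^\sigma\det(1-\bar g)^\tau\ \text{ on }\mathrm U(n),\qquad \ell(g)=\det(1-g)^\lambda\ \text{ on }\mathrm{SO}(2n),\ \mathrm{Sp}(n).$$

On $\mathrm U(n)$ this means $\prod_j w_{\sigma,\tau}(z_j)$, where the $z_j$ are the eigenvalues of $g$. Quaternionic $n\times n$ matrices are regarded as complex $2n\times2n$ matrices. On the second component of $\mathrm O(2n)$ we put $\ell=0$. Each $\ell$ gives a form on smooth functions,

$$B(F_1,F_2)=\iint \ell(xy^{-1})\,F_1(x)\,\overline{F_2(y)}\,dx\,dy. \tag{0.1}$$

The main result of Neretin [N1] is the expansion of $\ell$ in characters, together with the range of parameters in which the continuation of $B$ is definite. The expansions are Theorems 2.1, 3.1, 4.1 below. They are proved for all complex parameters and include the constant factors. The ranges are Corollaries 2.2, 3.2, 4.2, each a necessary and sufficient condition.

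**0.3. Earlier proofs.** In [N1] the Weyl denominator is written as a determinant of exponentials, cosines or sines. Integration then produces three different determinants of rational functions. Four lemmas reduce them, by partial fractions, to Cauchy's determinant. See also the survey [N3].

For $\mathrm U(n)$ the expansion appears earlier in Olshanski [Ol, Lemmas 6.5–6.7], who evaluates a Toeplitz minor by Krattenthaler's lemma [Kr, Lemma 3]. García-García and Tierz [GT] treat the same minor, and Böttcher and Widom [BW] give two elementary evaluations for the trivial character. For related work in type $BC$, see [OO]. These papers are the closest to the present note. The reduction to one-dimensional integrals is the one used in [N1] and [Ol].

The corresponding unitary representations are due to Sahi [S1], [S2]. Other routes to spectra of this kind use recursions between $K$-types [BÓØ], Kadell's integral [N2], or Cherednik operators [Zh].

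Our one change is made before integrating. We write the Weyl denominator in powers of $1-z$ or of $|1-z|^2$, so that its rows shift the *exponent* of the weight and leave the *frequency* alone. After a common factor is removed, the integrated rows are polynomials of degrees $n-1,\dots,1,0$. No determinant lemma, induction on the rank, or separate computation of the constant is then needed. Extracting gamma factors to expose a Vandermonde determinant is itself an old device, familiar from Frobenius' dimension formula and from Hua's book [Hua].

**0.4. Plan.** Section 1 collects the classical facts we use. Sections 2, 3, 4 treat the unitary, orthogonal and symplectic groups. Section 5, which is not needed for the theorem, recalls how unitary representations follow from it.

**0.5. Notation.** All Haar measures have mass 1. For $f$ on the torus $\mathbb T^n$ and $\mathbf m\in\mathbb Z^n$ we put $\widehat f(\mathbf m)=\int f(z)z^{-\mathbf m}$. Determinants are taken over $1\le k,j\le n$. We write

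$$V(x)=\prod_{i<j}(x_i-x_j),\qquad \mathbf m^2=(m_1^2,\dots,m_n^2),\qquad (a)_r=a(a+1)\cdots(a+r-1).$$

## 1. Classical tools

**1.1. The Vandermonde determinant.** For any constant $c$ and any monic polynomials $p_r$ of degree $r$,

$$V(x)=\det\big[(c-x_j)^{k-1}\big], \tag{1.1}$$

$$\det\big[p_{n-k}(-x_j)\big]=V(-x)=(-1)^{n(n-1)/2}\,V(x). \tag{1.2}$$

**1.2. Weyl's formulas** (see [We]). Let $K$ be one of the groups in the table. Let $z_1,\dots,z_n$ be the standard coordinates on its maximal torus, and $W$ its Weyl group. The irreducible representations $\pi_{\mathbf m}$ are labelled by the following *signatures* $\mathbf m\in\mathbb Z^n$.

| $K$ | signatures | denominator $\Delta$ |
|---|---|---|
| $\mathrm U(n)$ | $m_1>\dots>m_n$ | $V(z)$ |
| $\mathrm{SO}(2n)$ | $m_1>\dots>m_{n-1}>\lvert m_n\rvert$ | $V(z+z^{-1})$ |
| $\mathrm{Sp}(n)$ | $m_1>\dots>m_n>0$ | $V(z+z^{-1})\prod_j(z_j-z_j^{-1})$ |

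The characters satisfy $\chi_{\mathbf m}\Delta=\sum_{s\in W}\operatorname{sgn}(s)z^{s\mathbf m}$. For a central function $F$ one has $\int_KF=|W|^{-1}\int_{\mathbb T^n}F|\Delta|^2$.

**Lemma 1.1.** *Let $\ell$ be a bounded central function such that $\ell\Delta=\det[f_k(z_j)]$ on the torus, with $f_k\in L^1(\mathbb T)$. Then the coefficients of its expansion $\ell=\sum c_{\mathbf m}\chi_{\mathbf m}$ are*

$$c_{\mathbf m}=\det\big[\widehat{f_k}(m_j)\big].$$

**Proof.** Since $\ell\Delta$ is alternating under $W$,

$$c_{\mathbf m}=\int_K\ell\,\overline{\chi_{\mathbf m}}=\frac1{|W|}\sum_{s\in W}\operatorname{sgn}(s)\,\widehat{\ell\Delta}(s\mathbf m)=\widehat{\ell\Delta}(\mathbf m).$$

The $j$-th column of $[f_k(z_j)]$ depends only on $z_j$, so we may integrate column by column. $\square$

**1.3. The beta integral.** For $m\in\mathbb Z$ define entire functions of $a,b$ by

$$h_{a,b}(m)=\frac{(-1)^m}{\Gamma(a-m)\,\Gamma(b+m)},\qquad h_a=h_{a,a}.$$

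For $0<\theta<2\pi$, the principal branches give $w_{\sigma,\tau}(e^{i\theta})=(2\sin\frac\theta2)^{\sigma+\tau}e^{i(\sigma-\tau)(\theta-\pi)/2}$. The classical integral [DLMF, §5.12]

$$\frac1\pi\int_0^\pi(2\sin t)^{p}\,e^{iqt}\,dt=\frac{e^{i\pi q/2}\,\Gamma(p+1)}{\Gamma\big(1+\frac{p+q}2\big)\Gamma\big(1+\frac{p-q}2\big)},\qquad \operatorname{Re}p>-1,$$

with $p=\sigma+\tau$ and $q=\sigma-\tau-2m$, therefore says that

$$\widehat{w_{\sigma,\tau}}(m)=\Gamma(\sigma+\tau+1)\,h_{\sigma+1,\tau+1}(m). \tag{1.3}$$

From $\Gamma(x+1)=x\Gamma(x)$ we get

$$h_{a,b}(m)=(a-m)\,h_{a+1,b}(m),\qquad h_a(m)=(a^2-m^2)\,h_{a+1}(m). \tag{1.4}$$

This is all that the computation of the coefficients requires. The next subsection serves only for continuation and positivity.

**1.4. Continuation and signs.**

**Lemma 1.2.** a) *The sequence $h_{a,b}(m)$ grows at most polynomially in $m$, uniformly for $(a,b)$ in a compact set.*

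b) *Let $a,b\in\mathbb R\setminus\mathbb Z$, and let $I$ be $\mathbb Z$ or $\{r,r+1,\dots\}$. The products $\prod_jh_{a,b}(m_j)$, over all $m_1>\dots>m_n$ in $I$, have a common sign if and only if*

$$(m+1-a)(m+b)>0\quad\text{for all }m\in I.$$

*In that case $h_{a,b}$ itself has constant sign on $I$.*

**Proof.** a) By (1.4), $h_{a,b}(m)=(a-m)_N\,h_{a+N,b}(m)$. For $N$ large, (1.3) shows that the last factor is a Fourier coefficient of a uniformly bounded function.

b) No value of $h_{a,b}$ is zero. Any two elements of $I$ can be completed to $n$-element sets by the same $n-1$ further elements. Hence the products have a common sign exactly when $h_{a,b}$ has constant sign on $I$. Finally, $h_{a,b}(m+1)/h_{a,b}(m)=(m+1-a)/(m+b)$. $\square$

We shall compute in the region $\operatorname{Re}(\sigma+\tau)>0$, respectively $\operatorname{Re}\lambda>0$, where $\ell$ is bounded. In each case the result has the shape

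$$c_{\mathbf m}=C\,c^\circ_{\mathbf m},\qquad c^\circ_{\mathbf m}=D(\mathbf m)\prod_jh_{a,b}(m_j). \tag{1.5}$$

Here $C$ is a signed product of gamma functions independent of $\mathbf m$, the polynomial $D$ is positive on signatures, and $a,b$ are affine in the parameters.

By Lemma 1.2a, $\sum c^\circ_{\mathbf m}\chi_{\mathbf m}$ is an entire family of distributions. So (1.5) gives the meromorphic continuation of $\ell$ to all parameters, and the theorems below are identities between such families. By uniqueness of continuation, they hold for the function $\ell$ itself in the regions where Weyl's formula shows it to be integrable. These are $\operatorname{Re}(\sigma+\tau)>-1$ for $\mathrm U(n)$, $\operatorname{Re}\lambda>-\frac12$ for $\mathrm{SO}(2n)$, and $\operatorname{Re}\lambda>-\frac32$ for $\mathrm{Sp}(n)$.

For smooth $F$, the matrices $\pi_{\mathbf m}(F)=\int_KF(x)\pi_{\mathbf m}(x)\,dx$ decay faster than any power of $|\mathbf m|$. Since $\chi_{\mathbf m}(xy^{-1})=\operatorname{tr}\pi_{\mathbf m}(x)\pi_{\mathbf m}(y)^*$, the form (0.1) is given by the Plancherel formula

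$$B=C\,B^\circ,\qquad B^\circ(F_1,F_2)=\sum_{\mathbf m}c^\circ_{\mathbf m}\operatorname{tr}\big(\pi_{\mathbf m}(F_1)\,\pi_{\mathbf m}(F_2)^*\big). \tag{1.6}$$

For real parameters, the Peter–Weyl theorem shows that $B^\circ$ is definite (positive or negative) exactly when the $c^\circ_{\mathbf m}$ are nonzero and of one sign. We state positivity for $B^\circ$ because $C$ has poles inside the ranges of interest. Away from its poles, $C$ is a nonzero real number.

## 2. Unitary groups

**2.1. The expansion.**

**Theorem 2.1.** *On $\mathrm U(n)$ we have $\ell=\sum c_{\mathbf m}\chi_{\mathbf m}$, where*

$$c_{\mathbf m}=C\,V(\mathbf m)\prod_{j=1}^n\frac{(-1)^{m_j}}{\Gamma(\sigma+n-m_j)\,\Gamma(\tau+1+m_j)},\qquad C=(-1)^{n(n-1)/2}\prod_{k=1}^n\Gamma(\sigma+\tau+k).$$

**Proof.** By (1.1), $\Delta=\det[(1-z_j)^{k-1}]$. Hence $\ell\Delta=\det[f_k(z_j)]$ with $f_k=w_{\sigma+k-1,\tau}$. By (1.3) and (1.4),

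$$\widehat{f_k}(m)=\Gamma(\sigma+\tau+k)\,h_{\sigma+k,\tau+1}(m)=\Gamma(\sigma+\tau+k)\cdot h_{\sigma+n,\tau+1}(m)\cdot\prod_{r=k}^{n-1}(\sigma+r-m).$$

The first factor depends only on $k$ and the second only on $m$. The third is monic of degree $n-k$ in $-m$. Apply Lemma 1.1 and (1.2). $\square$

**2.2. Positivity.**

**Corollary 2.2.** *For $\sigma,\tau\in\mathbb R\setminus\mathbb Z$, the form $B^\circ$ is definite if and only if $\lfloor-\sigma-n\rfloor=\lfloor\tau\rfloor$.*

**Proof.** By Lemma 1.2b with $I=\mathbb Z$, the condition is $(m+1-\sigma-n)(m+1+\tau)>0$ for every integer $m$. This says that no integer lies between $-\sigma-n$ and $\tau$. $\square$

## 3. Orthogonal groups

**3.1. The expansion.** Put $u(z)=|1-z|^2=2-z-z^{-1}$, so that $u^\lambda=w_{\lambda,\lambda}$. An element of $\mathrm{SO}(2n)$ or $\mathrm{Sp}(n)$ has eigenvalues $z_j^{\pm1}$, and thus $\ell=\prod_ju(z_j)^\lambda$. By (1.1) with $c=2$,

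$$\ell\cdot V(z+z^{-1})=\det\big[u(z_j)^{\lambda+k-1}\big]. \tag{3.1}$$

**Theorem 3.1.** *On $\mathrm{SO}(2n)$ we have $\ell=\sum c_{\mathbf m}\chi_{\mathbf m}$, where*

$$c_{\mathbf m}=C\,V(\mathbf m^2)\prod_{j=1}^n\frac{(-1)^{m_j}}{\Gamma(\lambda+n-m_j)\,\Gamma(\lambda+n+m_j)},\qquad C=(-1)^{n(n-1)/2}\prod_{k=1}^n\Gamma(2\lambda+2k-1).$$

**Proof.** By (3.1), Lemma 1.1 applies with $f_k=u^{\lambda+k-1}$. By (1.3) and (1.4),

$$\widehat{f_k}(m)=\Gamma(2\lambda+2k-1)\cdot h_{\lambda+n}(m)\cdot\prod_{r=k}^{n-1}\big((\lambda+r)^2-m^2\big).$$

The last factor is monic of degree $n-k$ in $-m^2$. Apply (1.2). $\square$

**3.2. Positivity.** The kernel $\ell(xy^{-1})$ is invariant under simultaneous right translation of $x$ and $y$. It vanishes when they lie in different components of $\mathrm O(2n)$. So, up to a positive factor, the form on $\mathrm O(2n)$ is the orthogonal sum of two copies of the form on $\mathrm{SO}(2n)$.

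**Corollary 3.2.** *For real $\lambda$, the form $B^\circ$ on $\mathrm{SO}(2n)$ or $\mathrm O(2n)$ is definite if and only if $-n<\lambda<-n+1$. It is then positive definite.*

**Proof.** Put $a=\lambda+n$. If $a\in\mathbb Z$, then $h_a(m)=0$ for large $m$, and the form is degenerate. Otherwise, since $h_a$ is even, we use Lemma 1.2b with $I=\{0,1,\dots\}$. The expression

$$(m+1-a)(m+a)=\big(m+\tfrac12\big)^2-\big(a-\tfrac12\big)^2 \tag{3.2}$$

is positive on $I$ exactly when $0<a<1$. The common sign is positive because $h_a(0)=\Gamma(a)^{-2}>0$. $\square$

## 4. Symplectic groups

**4.1. The expansion.**

**Theorem 4.1.** *On $\mathrm{Sp}(n)$ we have $\ell=\sum c_{\mathbf m}\chi_{\mathbf m}$, where*

$$c_{\mathbf m}=C\,V(\mathbf m^2)\prod_{j=1}^n\frac{(-1)^{m_j}\,2m_j}{\Gamma(\lambda+n+1-m_j)\,\Gamma(\lambda+n+1+m_j)},\qquad C=(-1)^{n(n+1)/2}\prod_{k=1}^n\Gamma(2\lambda+2k).$$

**Proof.** By (3.1), Lemma 1.1 applies with

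$$f_k=(z-z^{-1})\,u^{\lambda+k-1}=\frac{i}{\lambda+k}\,\frac{d}{d\theta}\,u^{\lambda+k},\qquad z=e^{i\theta}.$$

For $\operatorname{Re}\lambda>0$ the function $u^{\lambda+k}$ is $C^1$ on the circle. So (1.3) and (1.4) give

$$\widehat{f_k}(m)=\frac{-m}{\lambda+k}\,\widehat{u^{\lambda+k}}(m)=-\Gamma(2\lambda+2k)\cdot 2m\,h_{\lambda+n+1}(m)\cdot\prod_{r=k+1}^{n}\big((\lambda+r)^2-m^2\big).$$

The last factor is monic of degree $n-k$ in $-m^2$. Apply (1.2). $\square$

**4.2. Positivity.**

**Corollary 4.2.** *For $\lambda\in\mathbb R\setminus\mathbb Z$, the form $B^\circ$ is definite if and only if $-n-2<\lambda<-n+1$. On the interval $-n-1<\lambda<-n$ given in* [N1] *it is positive definite.*

**Proof.** Use Lemma 1.2b with $a=b=\lambda+n+1$ and $I=\{1,2,\dots\}$. The expression (3.2) is positive on $I$ exactly when $-1<a<2$. For $0<a<1$ we have $h_a(1)=-1/\big(\Gamma(a-1)\Gamma(a+1)\big)>0$. $\square$

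This completes the proof of the theorem described in 0.2.

**4.3. Comparison with the formulas of [N1].**

a) The kernels in [N1] are ours multiplied by $2^{-n(\sigma+\tau)}$, respectively $2^{-2n\lambda}$. The twin characters $\chi^\pm$ of $\mathrm{SO}(2n)$ used there correspond to our signatures $(m_1,\dots,m_{n-1},\pm m_n)$.

b) The versions of the coefficients containing $\sin^n\pi\sigma$ or $\sin^n\pi\lambda$ follow from the reflection formula:

$$h_{a,b}(m)=\frac{\sin\pi a}{\pi}\cdot\frac{\Gamma(m+1-a)}{\Gamma(m+b)}.$$

c) Theorem 2.1 agrees with formula (2.11) of [N1]. Elsewhere our statements correct a few misprints in that paper. They concern overall signs, powers of 2 in the orthogonal case, an index in the symplectic case, and the inequalities for convergence. Also, "fractional parts" in its Corollary 2.5 should read "integer parts", as in [N2, Theorem 1.7].

As a check on the constants, Theorem 3.1 with $n=2$, $\lambda=1$ gives

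$$\det(1-g)=2\chi_{(1,0)}-2\chi_{(2,0)}+\chi_{(2,1)}+\chi_{(2,-1)},$$

which is indeed $\sum_r(-1)^r\operatorname{tr}\Lambda^rg$ on $\mathrm{SO}(4)$.

## 5. Stein–Sahi representations

For completeness we recall the standard change of variables that turns positivity into unitarity, following [N1] and [N2].

Let $K$ be $\mathrm U(n)$, $\mathrm O(2n)$ or $\mathrm{Sp}(n)$. Correspondingly, let $G$ be $\mathrm U(n,n)$, $\mathrm O(2n,2n)$ or $\mathrm{Sp}(n,n)$, and let $p$ be $2n$, $2n-1$ or $2n+1$. For $g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in G$ and $\|x\|\le1$ put

$$P_x=\alpha+x\gamma,\qquad x^{[g]}=P_x^{-1}(\beta+x\delta).$$

The relation $gJg^*=J$, where $J=\operatorname{diag}(1,-1)$, gives

$$1-x^{[g]}(y^{[g]})^*=P_x^{-1}(1-xy^*)(P_y^*)^{-1}. \tag{5.1}$$

In particular $G$ acts on $K$. Differentiating (5.1) in $x$ at $x=y\in K$ shows that the skew-Hermitian matrix $X=dx\,x^*$ is sent to $P_x^{-1}X(P_x^*)^{-1}$. The singular value decomposition reduces this map to the case of a positive diagonal $P_x$, where its Jacobian is seen to be $|\det P_x|^{-p}$.

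Now substitute $x^{[g]},y^{[g]}$ in (0.1) and use (5.1). For positive parameters, this shows that $B^\circ$ is preserved by the operators

$$F(x)\mapsto F(x^{[g]})\,(\det P_x)^{-n-\sigma}\,(\overline{\det P_x})^{-n-\tau},\qquad\text{respectively}\qquad F(x)\mapsto F(x^{[g]})\,|\det P_x|^{-p-\lambda}.$$

In the first case the powers are defined by a continuous logarithm of $\det P_x$ on the ball $\|x\|\le1$, and the representation is projective. By analyticity, invariance holds for all real parameters. So these representations are unitary in the ranges of Corollaries 2.2, 3.2, 4.2.

The models of unipotent representations in [N1, §5] are a further application of the coefficient formulas, and we do not repeat them.
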